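# Kink and Multi-Kink Contributions to the Free Energy of Nonlinear Chains at Arbitrary Lattice Spacing

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A lattice changes the energy and shape of a kink, and it can pin the kink in the periodic Peierls–Nabarro (PN) potential [1]. The thermodynamics of kinks, however, is understood mainly in the continuum limit. There Krumhansl and Schrieffer [2] and Currie, Krumhansl, Bishop and Trullinger (CKBT) [3] described the system as a gas of phonons and renormalised kinks. The standard lattice Hamiltonian is

$$H=\sum_i lA\Big(\tfrac12\dot\phi_i^2+\frac{c_0^2}{2l^2}(\phi_{i+1}-\phi_i)^2+\omega_0^2V(\phi_i)\Big).\tag{1}$$

Its thermodynamics depends on the spacing $h=l/d$, where $d=c_0/\omega_0$, and on the inverse temperature $b=\beta Ac_0\omega_0$.

Trullinger and Sasaki [4] found the one-kink term to order $h^2$ by replacing $V$ with $V_{\rm eff}=V-h^2V'^2/24$. Grecu and Visinescu [5] added the kink-kink term at that order. They conjectured that the CKBT phenomenology survives on the lattice, and left open the renormalisation of the kink by lattice phonons. These calculations neglect a factor $e^{O(bh^4)}$ and cannot detect pinning, which lies beyond all orders in $h$.

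Pinning was included in a phenomenological kink gas by Willis and Boesch [6]. In the continuum, the multi-kink terms are known from the work of Zinn-Justin [7] and Sasaki [8], and there are now rigorous results on dilute kinks [9]–[11]. Semiclassical estimates for the top eigenvalues of lattice transfer operators go back to Helffer [12]. We know of no earlier asymptotic formula for the multi-kink terms at finite spacing.

We work directly with the transfer integral operator (TIO), whose kernel is

$$K(x,y)=\sqrt{\frac b{2\pi h}}\,e^{-bW(x,y)},\qquad W(x,y)=\frac{(x-y)^2}{2h}+\frac h2\big(V(x)+V(y)\big).\tag{2}$$

If $\lambda_0$ is its largest eigenvalue, the free energy per unit length is $F=(\beta l)^{-1}[\ln(\beta\hbar\omega_0/h)-\ln\lambda_0]$.

Section 2 gives the one-kink term for double-well potentials and every $q$-kink term for periodic potentials. The errors are uniform in $h$, from the continuum limit to strong pinning. At fixed $h$ the kink-kink term turns out to oscillate in $\ln\beta$. At small $h$ we obtain the corrections to all orders, evaluate them through $h^4$, and correct one coefficient of [5]. Section 3 discusses the CKBT phenomenology. The two theorems are proved in the Appendix.

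## 2. Kink Contributions to the Free Energy

Let $V\in C^3$ satisfy $V(a-x)=V(x)$, $V(0)=0$ and $V''(0)=1$, and be of one of two types.

* **$\phi^4$ type.** $V>0$ except at $0$ and $a$, $V''$ is bounded below, and $V\ge cx^2$ for large $|x|$. The $\phi^4$ model is $V=(\phi^2-1)^2/8$, with $x=\phi+1$ and $a=2$.
* **SG type.** $V$ has period $a$ and is positive on $(0,a)$. The sine-Gordon model is $V=1-\cos x$, with $a=2\pi$.

Fix any $h_0<\infty$. Throughout, $0<h\le h_0$ and $b$ is large. Positive constants $c,C$ may change from line to line. They may depend on $V$, $h_0$ and the kink number $q$, but not on $h$ or $b$. Put

$$L=\ln b,\qquad \varepsilon=L^Cb^{-1/2},\qquad 2\sinh\frac\kappa2=h,\qquad \Omega=\cosh\frac\kappa2=\frac{\sinh\kappa}{h}.$$

A *kink* is a sequence $\phi_n$ with limits $0$ at $-\infty$ and $a$ at $+\infty$. Its action is $\mathcal S(\phi)=\sum W(\phi_n,\phi_{n+1})$. Let $E_k$ be the least action of a kink, and $E(x)$ the least action under the constraint $\phi_0=x$. The function $E$ is the PN potential.

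For small fixed $r,e_*>0$, let

$$\mathcal X=\{x\in[r,a-r]:E(x)\le E_k+e_*\}.$$

By Lemma 1 of the Appendix, the constrained minimiser $\phi^x$ is unique for $x\in\mathcal X$. Define $\zeta(x)$ by its tail, $\phi^x_{-n}\simeq\zeta(x)e^{-\kappa n}$. Define $\Delta(x)=\chi_0$, where $\chi$ solves the phonon equation

$$\chi_{n+1}-2\chi_n+\chi_{n-1}=h^2V''(\phi^x_n)\chi_n,\qquad \chi_{-n}\simeq e^{-\kappa n}.\tag{3}$$

Choose a smooth $\sigma$ with $0\le\sigma(x)=\sigma(a-x)\le1$, supported in $[r,a-r]$ and equal to $1$ on $[2r,a-2r]$. Put $D(x)=\sum_n\sigma(\phi^x_n)$. The one-kink measure on $\mathcal X$ and the kink activity per site are

$$d\mu(x)=\sqrt{\frac{b\Omega}{\pi\,\Delta(x)\Delta(a-x)}}\;e^{-bE(x)}\,\frac{\sigma(x)}{D(x)}\,dx,\qquad \rho=\mu(\mathcal X).\tag{4}$$

The factor $\sigma/D$ ensures that each kink is counted once.

**Theorem 1.** *For $V$ of $\phi^4$ type, the two largest eigenvalues of the TIO satisfy*

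$$\ln(\lambda_0/\lambda_1)=2\rho\,(1+O(\varepsilon)).\tag{5}$$

For $V$ of SG type, let $\lambda(\theta)$ be the largest eigenvalue of the TIO on functions with $u(x+a)=e^{i\theta}u(x)$. Write

$$\ln\lambda(\theta)=\sum_{q\in\mathbb Z}p_qe^{iq\theta},\qquad p_{-q}=p_q.$$

Since $\lambda_0=\lambda(0)$, the sectors of topological charge $\pm q$ contribute $-2p_q/\beta l$ to $F$. This definition requires no subtraction of a divergent phonon series.

Two kinks $n$ sites apart will be shown to repel with Boltzmann factor $\exp(-ge^{-\kappa n})$, where

$$g(x,x')=2b\Omega\,\zeta(a-x)\zeta(x').$$

Poisson summation gives, for $\operatorname{Re}s>0$,

$$G(s,g):=\sum_{k\in\mathbb Z}\Gamma\Big(s+\frac{2\pi ik}\kappa\Big)g^{-s-2\pi ik/\kappa}=\kappa\sum_{n\in\mathbb Z}e^{-\kappa ns}\exp(-ge^{-\kappa n}).\tag{6}$$

**Theorem 2.** *For $V$ of SG type and every $q\ge1$, with $x_{q+1}=x_1$,*

$$p_q=\frac{\kappa^{1-q}}q\,\operatorname*{Res}_{s=0}\int\prod_{j=1}^qG\big(s,g(x_j,x_{j+1})\big)\,d\mu(x_j)\;\big(1+O(\varepsilon)\big).\tag{7}$$

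In particular $p_1=\rho(1+O(\varepsilon))$. On the circle $|s|=1/L$ one has $G=s^{-1}b^{-s}(1+O(1/L))$. The main term of (7) therefore equals

$$\frac{(-q)^{q-1}}{q!}\,\rho^q\Big(\frac L\kappa\Big)^{q-1}\big(1+O(1/L)\big).\tag{8}$$

The same circle shows that a relative error in $G$ produces a relative error of the same order in (7). We now evaluate the formulas in two regimes.

**Fixed spacing.** Suppose that the minimising kink $\phi^*$ is unique up to shifts and that its Hessian $\mathcal L$ is positive definite. This holds, for example, at large $h$, where the kink is a single jump with all sites in the convex part of $V$. Let $\mathcal L_0$ be the vacuum Hessian. Let $\zeta_\mp$ be the amplitudes of the two tails of $\phi^*$, and put $g_*=2b\Omega\zeta_-\zeta_+$. Then, as $b\to\infty$ at fixed $h$,

$$\rho=\frac{e^{-bE_k}}{\sqrt{\det(\mathcal L\mathcal L_0^{-1})}}\,(1+O(\varepsilon)),\qquad p_q=\frac\kappa q\Big(\frac\rho\kappa\Big)^q\operatorname*{Res}_{s=0}G(s,g_*)^q\,(1+O(\varepsilon)).\tag{9}$$

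To see this, note that $\mu$ concentrates within $O(\varepsilon)$ of the points $x=\phi^*_m$. Let $\chi^\pm$ be the solutions of (3) that decay at $\pm\infty$. Eliminating all sites but one from the Hessian gives

$$E''(x)=h^{-1}\big(\chi^-_1/\chi^-_0-\chi^+_1/\chi^+_0\big).$$

Hence $E''(x)\Delta(x)\Delta(a-x)$ is the Wronskian of $\chi^\pm$. By the Jost–Pais formula [13], it equals $2\Omega\det(\mathcal L\mathcal L_0^{-1})$. Laplace's method gives the same integral at each $\phi_m^*$, multiplied by $\sigma(\phi^*_m)/D$, and these factors sum to one. Finally, $g(\phi_m^*,\phi^*_{m'})=g_*e^{\kappa(m'-m)}$ and $G(s,ge^{\kappa m})=e^{-\kappa ms}G(s,g)$. The extra factors cancel in the cyclic product (7), which proves (9).

For $q=2$, with $\gamma$ Euler's constant,

$$\frac{p_2}{p_1^2}=-\frac1\kappa\Big[\gamma+\ln g_*-\sum_{k\ne0}\Gamma\Big(\frac{2\pi ik}\kappa\Big)g_*^{-2\pi ik/\kappa}\Big]+O(\varepsilon).\tag{10}$$

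The sum is a nonconstant function of temperature, invariant under $\beta\to e^\kappa\beta$. Its first harmonic has amplitude $[2\kappa/\sinh(2\pi^2/\kappa)]^{1/2}$, which does not decay as $\beta\to\infty$.

**Small spacing.** For the two standard models, consider

$$X(t+\kappa)-2X(t)+X(t-\kappa)=4\sinh^2(\kappa/2)\,V'(X(t)).\tag{11}$$

We solve it as a power series in $\kappa^2$. For SG this is the formal separatrix of the standard map [14].

Put $f_k=\tanh(t/2)\operatorname{sech}^{2k}(t/2)$ for $\phi^4$, and $e_k=\tanh t\operatorname{sech}^kt$ for SG. The linearised operator $\partial_t^2-V''(X_0)$ acts by

$$f_k\mapsto(k^2-1)f_k-\tfrac12(2k-1)(k+2)f_{k+1},\qquad e_k\mapsto(k^2-1)e_k-k(k+3)e_{k+2}.$$

The source at each order is a finite combination of $f_2,f_3,\dots$, or of $e_3,e_5,\dots$. The terms $f_1$ and $e_1$ are absent because $e^{\pm t}$ solve the vacuum linearisation of (11) exactly. Thus every order is solvable.

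The first two sources are $-f_2/8$ and $f_2/12-13f_3/96$ for $\phi^4$. For SG they are $-e_3$ and $15e_3/16-91e_5/48$. They give

$$X=1+f_0+\tfrac{\kappa^2}{12}f_1+\kappa^4\big(-\tfrac1{96}f_1+\tfrac{13}{576}f_2\big)+\dots\tag{12-$\phi^4$}$$

$$X=4\arctan e^t+\tfrac{\kappa^2}4e_1+\kappa^4\big(-\tfrac{41}{1728}e_1+\tfrac{91}{864}e_3\big)+\dots\tag{12-SG}$$

Fix $m$, and truncate the series so that the residual of (11) is $O(h^{m+2}e^{-2|t|})$. Constants may now depend on $m$. Define $\zeta_0$ by $X\simeq\zeta_0e^t$ as $t\to-\infty$, and put $g_0=2b\Omega\zeta_0^2$.

For small $h$, Lemma 1(ii) shows that when $x=X(t)$, the kink $\phi^x$ differs from $X(t+n\kappa)$ by $O(h^m)$. Variation of constants in the tails then gives

$$\zeta(x)=\zeta_0e^t+O(h^m),\qquad\Delta(x)=\dot X(t)e^{-t}/\zeta_0+O(h^m).$$

The action of $X(t+n\kappa)$ and the sum $\sum_n\sigma(X(t+n\kappa))$ are Riemann sums of smooth, rapidly decaying functions. They are therefore independent of $t$ to all orders in $h$. So $E-E_k=O(h^m)$, and (4) becomes

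$$\rho=\kappa\sqrt{\frac{g_0}{2\pi}}\;e^{-bE_k}\,\big\langle e^{-b(E-E_k)}\big\rangle\,(1+O(h^m)).\tag{13}$$

The average is over $t$, with weight $\sigma(X(t))$. It equals $1+O(bh^m)$ when $bh^m\le1$.

The terms $k\neq0$ of (6) are $O(e^{-c/h})$, and the factors $e^{-s(t'-t)}$ cancel cyclically in (7). Hence, for all large $b$, whether or not the kinks are pinned,

$$p_q=\frac\kappa q\Big(\frac\rho\kappa\Big)^q\operatorname*{Res}_{s=0}\big[\Gamma(s)g_0^{-s}\big]^q\,\big(1+O(h^m+\varepsilon)\big).\tag{14}$$

To this accuracy,

$$p_2=-\frac{\rho^2}\kappa(\gamma+\ln g_0),\qquad p_3=\frac{\rho^3}{\kappa^2}\Big[\frac32(\gamma+\ln g_0)^2+\frac{\pi^2}{12}\Big].$$

It remains to expand $E_k$. The product $hE_k$ is a minimum of functions affine in $h^2$. So, for almost every $h$,

$$\frac{d(hE_k)}{dh}=2h\sum_nV(\phi_n^*)=\frac{2h}\kappa\int V(X)\,dt+O(h^m).$$

By (12), the integral is $\frac13-\frac{\kappa^2}{45}-\frac{\kappa^4}{2520}+\dots$ for $\phi^4$ and $4-\frac{\kappa^2}3-\frac{11\kappa^4}{540}+\dots$ for SG. The tail amplitudes $\zeta_0$ are $2(1-\frac{\kappa^2}6+\frac{\kappa^4}{48}+\dots)$ and $4(1-\frac{\kappa^2}8+\frac{41\kappa^4}{3456}+\dots)$ respectively. Up to $O(h^6)$, we obtain

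$$E_k=\frac23\Big(1-\frac{h^2}{120}-\frac{11h^4}{40320}\Big),\qquad\ln\frac{g_0}{8b}=-\frac{5h^2}{24}+\frac{5h^4}{192},\tag{15-$\phi^4$}$$

$$E_k=8\Big(1-\frac{h^2}{72}-\frac{79h^4}{86400}\Big),\qquad\ln\frac{g_0}{32b}=-\frac{h^2}8+\frac{23h^4}{1728}.\tag{15-SG}$$

The quantity $\nu_k$ of [5] is $\rho/\kappa$. At order $h^2$, both energies and the $\phi^4$ prefactor agree with [5], but the SG prefactor does not. The factor $1-h^2/48$ in (19-SG) of [5] should be $1-h^2/16$, and $h^2/24$ in (20-SG) should be $h^2/8$.

The effective potential gives an independent check. Its well frequency is $\omega=1-h^2/24$, and to this order

$$\frac{\omega}{\sqrt{2V_{\rm eff}}}=\frac1{2\sin(x/2)}-\frac{h^2}{48}\sin\frac x2 .$$

Integrating up to $x=\pi$ gives the tail amplitude $4(1-h^2/24)$. Hence $g_0=32b\,\omega(1-h^2/24)^2=32b(1-h^2/8)$, in agreement with (15-SG).

## 3. Concluding Remarks

The square root in (4) is the ratio of the harmonic phonon partition function around the constrained kink to that of the vacuum. Theorems 1 and 2 therefore prove the CKBT formula for the kink activity on the lattice, and supply the renormalisation factor left open in [5]. Theorem 2 also identifies the interactions: the kinks form a gas with exponential (Toda) repulsion, moving in the PN potential.

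The average in (13) governs the crossover from free to pinned kinks. Free kinks have the familiar prefactor $\beta^{1/2}$. For nondegenerate pinned kinks, (9) shows that the prefactor is constant.

The oscillation in (10) has a simple origin. The length excluded by a kink grows like $\ln\beta$, and for pinned kinks it grows one lattice site at a time. Its amplitude is beyond all orders in $h$, so no expansion of the effective potential can produce it.

We have not obtained the neutral kink-antikink term, which is the two-kink term of the $\phi^4$ model. Separating it from the phonon series requires a summation prescription, as its imaginary part in [5], [7] reflects. Our estimates are also not uniform in $q$. The nondegeneracy assumption is used only in (9) and (10), not in the theorems.

## Appendix

The proof has two steps. We first compute partition functions of rings whose length is a power of $L$. We then show that these determine the eigenvalues to the required exponential accuracy. The tools adapted here are clipping arguments of the Aubry type [1], Faddeev–Popov collective coordinates, and Agmon weights.

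A path of $n$ bonds has *length* $T=nh$. Its *weight* is the product of its kernels (2). Put

$$\|\eta\|^2=\sum(\eta_{i+1}-\eta_i)^2/h+h\sum\eta_i^2 .$$

For $T\ge1$ we have $\|\eta\|_\infty\le C\|\eta\|$. We use four elementary facts.

**(a)** A path of length at least 1 has action at least $c(t)>0$ if it contains a site at distance $t$ from the wells or a bond of size $t$. Indeed, it either moves by $t/2$ within a bounded length, or stays for a unit length where $V\ge c$.

**(b)** If a well $z$ lies between $x$ and $y$, then $W(x,y)\ge W(x,z)+W(z,y)$. Thus clipping a path at a well does not increase its action.

**(c)** Let $\eta_0=\eta_n=0$, and let $Q=\sum[(\eta_{i+1}-\eta_i)^2/h+hU_i\eta_i^2]$ be positive definite. The Gelfand–Yaglom formula states that

$$\Big(\frac b{2\pi h}\Big)^{n/2}\int e^{-bQ/2}d\eta=\sqrt{\frac b{2\pi y_n}},$$

where $y_{i+1}-2y_i+y_{i-1}=h^2U_iy_i$, $y_0=0$ and $y_1=h$. If $Q\ge c\|\eta\|^2$, the variances are at most $C/b$ and the increment variances are at most $C|i-j|h/b$. Gaussian chaining [15] then gives

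$$\Pr(\|\eta\|_\infty\ge t)\le C(1+T)e^{-cbt^2}.$$

The same bound holds on a ring.

**(d)** Let $S(x)$ be the least action of a half-infinite path from $0$ to $x$, so that $E(x)=S(x)+S(a-x)$. On $[0,a]$ put

$$\Phi(x)=\tfrac12\big[S(x)-S(a-x)+E_k\big].$$

Extend $\Phi$ by constants for the $\phi^4$ type, and by $\Phi(x+a)=\Phi(x)+E_k$ for the SG type. Stopping a path when it first reaches a given level shows that $S-hV/2$ is nondecreasing on $[0,a]$. So $\Phi$ is nondecreasing, with $\Phi(0)=0$ and $\Phi(a/2)=E_k/2$.

Since $|S(x)-S(y)|\le W(x,y)$, fact (b) shows that every path from $x$ to $y$ satisfies

$$\mathcal S\ge|\Phi(y)-\Phi(x)|.\tag{A.1}$$

If the path has $T\ge L^2$ and $\mathcal S\le2E_k$, then for some well $z$

$$\mathcal S\ge|\Phi(x)-\Phi(z)|+|\Phi(z)-\Phi(y)|-1/b.\tag{A.2}$$

To prove this, we may assume the path is a minimiser. By (a), applied to pieces of unit length, it has a stretch of length $cL^2$ in a small neighbourhood of one well, where $V$ is strictly convex. By the maximum principle it comes within $Ce^{-cL^2}$ of that well. Now apply (A.1) on each side of that point, using $S(x)\le Cx^2$.

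**Lemma 1.** *One can choose $r$ and then $e_*$ so that the following hold.*

*(i) Every kink of action at most $E_k+e_*$ has a site in $[3r,a-3r]$.*

*(ii) For $x\in\mathcal X$, the minimiser $\phi^x$ is unique. Near it, the Hessian on $\{\eta_0=0\}$ is at least $c\|\eta\|^2$. A kink with $\phi_0=x$ and action at most $E_k+t$, where $t\le e_*$, satisfies $\|\phi-\phi^x\|\le C\sqrt t$.*

*(iii) For $n\ge0$, we have $\phi^x_{-n}=\zeta(x)e^{-\kappa n}+O(e^{-2\kappa n})$, with the corresponding expansion for difference quotients. Moreover $c\le\zeta,\Delta\le C$, and $\phi^x_{-n}\ge c\min(1,e^{-\kappa n})$ for all $n\in\mathbb Z$.*

*Proof.* Take $h_j\to h\in[0,h_0]$ and kinks of action $E_k(h_j)+o(1)$. Here $h=0$ means the continuum, and sequences are interpolated linearly. Shift each kink so that it first exceeds $a/2$ at $n=0$. Test functions give $\limsup E_k(h_j)\le E_k(h)$.

A subsequence has a nonconstant local weak limit joining two wells. These wells are distinct, since otherwise the passage from $0$ to $a$ would occur elsewhere at an additional cost $E_k$. The limit therefore carries all the action. By (a), it is a minimising kink and the convergence is strong in $H^1$. No shift is needed if $\phi_0\in[r,a-r]$.

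A minimising kink lies in $[0,a]$ by (b). It lies strictly inside, because a solution of the Euler–Lagrange equation that touches a well from one side is constant. This proves (i).

Two minimising kinks with the same $\phi_0$ coincide. Indeed, exchanging their left halves produces minimisers, and a solution is determined by either half. Similarly, a null vector of the Hessian on a half-line, extended by zero, would be a null vector of the nonnegative full Hessian. It would solve (3), and hence vanish. Since $V''\to1$ in the tails, the constrained Hessian is coercive. By the compactness just proved, for small $e_*$ all the kinks in (ii) lie in one ball on which the constrained action is uniformly convex. This proves (ii).

For $nh\ge C$ the tail lies in a small neighbourhood of the well. Variation of constants gives the expansions there, uniformly in $h$. The lower bounds on $\phi^x$ and $\zeta$ follow from strict positivity of the limits. Finally, a sign change of $\chi$ on $n\le0$, or a small value of $\chi_0$, would contradict coercivity on the half-line. ∎

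It follows that $c/h\le D\le C/h$. Near a site $x_0$ of a minimiser, $E(x)\le E_k+C(x-x_0)^2$. Hence $\nu:=\rho/h$ satisfies

$$c\le\nu e^{bE_k}\le C\sqrt b.\tag{A.3}$$

Now fix a small $\tau>0$. Divide a path into blocks of length between $\tau$ and $3\tau$, or into single bonds if $h>\tau$. Let $\bar\phi$ agree with $\phi$ at the block ends and minimise the action inside each block.

**Lemma 2.** *For $T\ge1$ and fixed endpoints, the total weight of the paths with $\mathcal S(\bar\phi)\ge\mathcal E$ and $\|\phi-\bar\phi\|_\infty\ge t$ is at most*

$$b^{CT}e^{-(b-1)\mathcal E-cbt^2}.$$

*For the $\phi^4$ type, one may include the factor $e^{-c(x^2+y^2)}$, where $x,y$ are the endpoints.*

*Proof.* Since $V''\ge-C$, in each block $\eta=\phi-\bar\phi$ satisfies

$$\mathcal S(\phi)-\mathcal S(\bar\phi)\ge\tfrac12\sum\big[(\eta_{i+1}-\eta_i)^2/h-Ch\eta_i^2\big].$$

This form is coercive for small $\tau$. By (c), each block contributes at most $C\sqrt b\,e^{-b\mathcal S(\bar\phi)}$. A block in which $|\eta|$ reaches $t$ contributes an additional factor $Ce^{-cbt^2}$.

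Next, $e^{-b\mathcal S}\le e^{-(b-1)\mathcal E}e^{-\mathcal S}$. The integral of $e^{-\mathcal S(\bar\phi)}$ over the interior block ends is at most $C^T$, because $\mathcal S$ controls the squared increments. For the $\phi^4$ type we also have $\mathcal S\ge c(x^2+y^2)-CT$. ∎

Let $I=(-a/2,a/2)$ for the SG type and $I=(-\infty,a/2)$ for the $\phi^4$ type. Define

$$Z_q(N)=\int_IK^N(x,x+qa)\,dx,$$

$$Y_q(N)=\frac Nq\sum_{\substack{m_1+\dots+m_q=N\\ m_j\ge1}}\int\prod_{j=1}^q\exp\big(-g(x_j,x_{j+1})e^{-\kappa m_j}\big)\,d\mu(x_j).$$

Let $P$ denote the reflection $x\mapsto a-x$.

**Lemma 3.** *Suppose $L^2\le T=Nh\le L^8$.*

*(i) $Z_0(N)=e^{-\kappa N/2}(1+O(\varepsilon))$. This remains true if further sites are restricted to $I$.*

*(ii) For the SG type and $q\ge1$, $Z_q(N)=e^{-\kappa N/2}\big(Y_q(N)+O(\varepsilon\nu^q)\big)$.*

*(iii) For the $\phi^4$ type, $\operatorname{Tr}PK^N=2N\rho\,e^{-\kappa N/2}(1+O(\varepsilon))$.*

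*Proof.* Put $\delta=L^9b^{-1/2}$. Call a path of charge $q$ *good* if $\mathcal S(\bar\phi)\le qE_k+\delta^2$ and $\|\phi-\bar\phi\|_\infty\le\delta$. By (A.1), every such ring has action at least $qE_k$. By Lemma 2, the paths that are not good have total weight at most $e^{-qbE_k-cL^{18}}$, which is negligible.

For $q=0$, good paths stay within $C\delta$ of the well. There the cubic terms contribute $O(bT\delta^3)=O(\varepsilon)$ to the exponent. The harmonic trace is $1/(2\sinh(\kappa N/2))$, and (c) removes the restriction on the paths. This proves (i).

*Structure of good paths.* Let $q\ge1$. Extend the path by $\phi_{n+N}=\phi_n+qa$, and define the slices

$$\psi^j=\min\big(\max(\bar\phi-ja,0),a\big).$$

Each slice is a kink. By (b), $\sum_{j=1}^q\mathcal S(\psi^j)\le\mathcal S(\bar\phi)$, so each has action at most $E_k+\delta^2$. By Lemma 1(i),

$$D_j(\phi):=\sum_n\sigma(\phi_n-ja)\ge1.$$

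Choose as a *mark* any site $n_j$ contributing to this sum, and put $x_j=\phi_{n_j}-ja$. Add to $\psi^j$ a tent $\eta$ with $\|\eta\|\le C\delta$ that makes its value at $n_j$ equal to $x_j$. The new action is at most $E_k+C\delta^2$, because

$$\mathcal S(\psi+\eta)+\mathcal S(\psi-\eta)\le2\mathcal S(\psi)+C\|\eta\|^2,\qquad\mathcal S(\psi-\eta)\ge E_k.$$

Hence $x_j\in\mathcal X$, and $\psi^j_n=\phi^{x_j}_{n-n_j}+O(\delta)$ by Lemma 1(ii).

At every site, either $\psi^j=a$ or $\psi^{j+1}=0$. The lower bounds of Lemma 1(iii), applied at the marks and midway between them, now give

$$n_{j+1}>n_j,\qquad e^{-\kappa(n_{j+1}-n_j)}\le C_1\delta^2.\tag{A.4}$$

Between these two marks, $\phi-(j+1)a$ lies within $C_1\delta$ of the sum of the two kink tails. We take $C_1$ large and call the set of paths with these properties the *tube* of the marks $(n_j,x_j)$. Inside any tube, $D_j(\phi)=D(x_j)(1+O(\delta))$.

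The weights $\prod_j\sigma(x_j)/D_j(\phi)$ sum to one over all choices of marks. Integrate these weights over the corresponding tubes and sum over the marks. The result lies between the weight of the good paths and $Z_q$. Moreover, fixing the marked values separates the ring into $q$ independent passages through a well.

*One passage.* Consider $n$ bonds from $x'-a$ to $x$, with $\varrho=e^{-\kappa n}\le C_1\delta^2$. Put $u_i=\phi^{x'}_i-a$ and $v_i=\phi^x_{i-n}$. Let $\xi=u+v$, except that $v$ is cut off linearly over a length of order one at $i=0$, and $u$ likewise at $i=n$. The path $\xi$ has the required endpoints, and we use it as the centre of the tube.

Since $V'(u+v)-V'(u)-V'(v)=O(|uv|)$, the gradient of $\mathcal S$ at $\xi$ has $\ell^1$ norm $O(T\varrho)$.

Split the action at $m=\lfloor n/2\rfloor$. A harmonic tail of height $v$ has action $\Omega v^2/2$, and the first variation about $u$ is a boundary term. Hence the left half contributes

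$$S(a-x')-\tfrac\Omega2u_m^2-\Omega u_mv_m+\tfrac\Omega2v_m^2+O(\varrho^{3/2}).$$

Adding the corresponding expression for the right half gives

$$\mathcal S(\xi)=S(a-x')+S(x)+2\Omega\,\zeta(a-x')\zeta(x)\,\varrho+O(\varrho^{3/2}).\tag{A.5}$$

The Hessian at $\xi$ is coercive. This follows from Lemma 1(ii) and a two-piece quadratic partition of unity, whose localisation error is $O((nh)^{-2})$.

Take $U_i=V''(\xi_i)$ in (c). On the left half, $U_i$ differs from $V''(u_i)$ by terms whose sum, weighted by $h$, is $O(\varrho^{1/2})$. Taking the Wronskian with the decaying solution of (3) gives, near $m$,

$$y_i=\frac{\Delta(a-x')}{2\Omega}\,e^{\kappa i}\,\big(1+O(T\varrho^{1/2})\big),$$

and likewise for difference quotients. The solution started from the right end has the analogous form. The Wronskian of these two solutions is

$$y_n=\frac{\Delta(a-x')\Delta(x)}{2\Omega}\,e^{\kappa n}\,(1+O(\varepsilon)).$$

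Inside the tube, the linear and cubic terms of $b\mathcal S$ are $O(bT\delta^3)=O(\varepsilon)$. By (c), the weight of the passage is therefore

$$e^{-\kappa n/2}\sqrt{\frac{b\Omega}{\pi\Delta(a-x')\Delta(x)}}\;e^{-bS(a-x')-bS(x)}\exp\big(-g(x',x)e^{-\kappa n}\big)\,(1+O(\varepsilon)).\tag{A.6}$$

*Summation.* Adding $a$ to a path relabels its marks. We may therefore replace the condition $\phi_0\in I$ by $0\le n_1<\dots<n_q<N$. The sum over these positions equals $N/q$ times the sum over the gaps. Multiplying the factors (A.6) gives $Y_q$, restricted to the gaps (A.4). The omitted gaps carry a factor $e^{-cb\delta^2}$, and $Y_q\le(T\nu)^q$. This proves (ii).

*The reflected ring.* In (iii), $\phi_{n+N}=a-\phi_n$. Suppose $\mathcal S(\bar\phi)\le E_k+\delta^2$. As in (d), $\bar\phi$ has a stretch of length $cL^2$ near a well. Replace it on that stretch by the minimiser with the same end values, and cut the ring where this minimiser is closest to the well.

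At a cost below $1/b$, this produces a kink or an antikink. So the minimal ring action is at least $E_k-1/b$, and Lemma 2 again removes the paths that are not good. By convexity, the replacement changes $\bar\phi$ by $O(\delta)$.

Lemma 1 and the argument above now apply with one mark, using the sum of $\sigma(\phi_n)$ over one period. In (A.5) the sign of $v$ is reversed, but $b\varrho=be^{-\kappa N}$ is negligible. There are $N$ positions and two orientations, which proves (iii). ∎

We now pass to the eigenvalues. Let $M=\lceil L^2/h\rceil$, and let $A_0$ be the operator on $L^2(I)$ with kernel $K^M(x,y)$. It is positive semidefinite. Apply Lemma 3(i) to $\operatorname{Tr}A_0$ and $\operatorname{Tr}A_0^2$. The largest eigenvalue $\alpha$ lies between $\operatorname{Tr}A_0^2/\operatorname{Tr}A_0$ and $\operatorname{Tr}A_0$, so

$$\alpha=e^{-\kappa M/2}(1+O(\varepsilon)).\tag{A.7}$$

The remaining eigenvalues sum to $O(\varepsilon)\alpha$.

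**Proof of Theorem 1.** Let $A_1$ have kernel $K^M(x,a-y)$ on $I$. On even and odd functions, $K^M$ acts as $A_0\pm A_1$. In Hilbert–Schmidt norm, Lemma 2 and (A.2) give

$$\|A_1\|\le e^{CL^3-bE_k/2},\qquad\|A_0A_1A_0\|\le e^{CL^3-bE_k}.$$

For the second bound, apply (A.2) to the first and third factors. Either the two wells differ, or the path crosses $a/2$ and returns. In both cases its action is at least $E_k-2/b$.

Let $u_0$ be the normalised top eigenvector of $A_0$. Terms even in $A_1$ cancel in the following differences. With $k=\lceil L^5\rceil$,

$$\lambda_0^M-\lambda_1^M=2\langle u_0,A_1u_0\rangle+O(\alpha^{-2}\|A_1\|^3),$$

$$\operatorname{Tr}PK^{kM}=2k\operatorname{Tr}\big(A_0^{k-3}A_0A_1A_0\big)+O(k^3\alpha^{k-3}\|A_1\|^3).$$

The last trace equals $\alpha^{k-1}\langle u_0,A_1u_0\rangle+O(10^{-k}\alpha^ke^{CL^3-bE_k})$. Comparing with Lemma 3(iii), and using (A.3) and (A.7), gives

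$$\langle u_0,A_1u_0\rangle=\alpha M\rho\,(1+O(\varepsilon)).$$

This implies (5). ∎

**Proof of Theorem 2.** On $L^2(I)$ define

$$A_q(x,y)=K^M(x,y+qa),\qquad B(w)=\alpha^{-1}\sum_qw^qA_q,\qquad R=e^{bE_k-L^4}.$$

Then $B(e^{i\theta})$ is the $M$th power of the Bloch TIO, divided by $\alpha$. We show that its top eigenvalue continues analytically to $1\le|w|\le R$.

For $|w|=R^t$ with $0\le t\le1$, multiply all kernels by $e^{tb[\Phi(y)-\Phi(x)]}$. This is a similarity transformation. Lemma 2, (a) and (b) give

$$A_q\le e^{CL^3-cb|q|}\qquad(q\neq0),$$

which bounds the terms $q\ne0$ at $t=0$. At $t=1$ there are two cases.

* For $q\ge1$, (A.1) bounds the transformed term by $C^qe^{CL^3-qL^4}$.
* For $q\le-1$, monotonicity of $\Phi$ gives $R^qe^{b[\Phi(y)-\Phi(x)]}\le e^{|q|L^4}$. The term is therefore still exponentially small in $b|q|$.

The modulus of each term is log-linear in $t$. So the transformed sum over $q\neq0$ is $O(e^{-L^4/2})$ for every $t\in[0,1]$.

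Put $\hat A=A_0/\alpha$. For $z$ outside the discs of radius $1/10$ about $0$ and $1$, write

$$(z-\hat A)^{-1}=z^{-1}+z^{-2}\hat A+z^{-2}\hat A(z-\hat A)^{-1}\hat A.$$

By (A.1), the transformed kernel of $\hat A$ is at most $e^{CL^3}$. Since $|\Phi|\le E_k/2$ on $I$, (A.2) gives

$$\|A_0(x,\cdot)\|_2^2\le K^{2M}(x,x)\le e^{CL^3-2b|\Phi(x)|}.$$

By Cauchy–Schwarz, the transformed kernel of the last term is also at most $e^{CL^3}$. Hence the transformed resolvent has norm at most $e^{CL^3}$, and the terms $q\neq0$ are a small perturbation.

It follows that $B(w)$ has one simple eigenvalue $z_0(w)$ within $1/10$ of $1$, analytic throughout the annulus. The rest of its spectrum lies in $|z|<1/10$. Weyl's inequality and Lidskii's theorem [13] give, for $k\ge2$ and $N=kM$,

$$\alpha^{-k}\sum_qZ_q(N)w^q=\operatorname{Tr}B(w)^k=z_0(w)^k+O(10^{-k}e^{CL^3}).\tag{A.8}$$

We have $\ln z_0=M\sum_jp_jw^j-\ln\alpha$, and $|\ln z_0|\le1$ on the annulus. Hence $|Mp_j|\le R^{-|j|}$ for $j\neq0$.

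Let $\Pi_q(N)$ be the coefficient of $w^q$ in $\exp(N\sum_{j\ge1}p_jw^j)$. Cauchy's estimate gives $|\Pi_j|\le C(2k/R)^j$. The negative powers of $w$ therefore change the $q$th coefficient only by $O((2k/R)^{q+2})$.

Take $L^5\le k\le CL^5$, and extract the $q$th coefficient of (A.8) on $|w|=R$. Using $|z_0|\ge9/10$, we get

$$Z_q(N)=e^{Np_0}\big[\Pi_q(N)+O(b^{-1}e^{-qbE_k})\big],\qquad q\ge0.$$

Divide by the case $q=0$ and apply Lemma 3 and (A.3):

$$\Pi_q(N)=Y_q(N)+O(\varepsilon\nu^q).\tag{A.9}$$

To evaluate $Y_q$, let $\mathcal T(s)$ be the operator on $L^2(\mu)$ with kernel

$$\sum_{n\ge1}e^{-sn}\exp(-ge^{-\kappa n})=\frac1{e^s-1}-\sum_{n\ge1}a_ne^{-sn},\qquad0\le a_n\le Cbe^{-\kappa n}.$$

Then $Y_q(N)$ is $N/q$ times the coefficient of $e^{-sN}$ in $\operatorname{Tr}\mathcal T(s)^q$. Compare it with the polynomial

$$Q_q(N)=\frac Nq\operatorname*{Res}_{s=0}e^{sN}\operatorname{Tr}\mathcal T(s)^q.$$

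Expand the $q$ factors. For $n<N$ and $j\ge1$, the residue of $e^{s(N-n)}(e^s-1)^{-j}$ counts the compositions of $N-n$ into $j$ parts. Thus $Y_q$ and $Q_q$ differ only in terms where the indices of the $a_n$ sum to at least $N$. These terms total $O(b^qe^{-\kappa N}(T\nu)^q)$, which is negligible.

Both $\Pi_q$ and $Q_q$ are polynomials of degree at most $q$ that vanish at $N=0$. By (A.9), they agree to $O(\varepsilon\nu^q)$ at $N=N_0,2N_0,\dots,qN_0$, where $N_0=\lceil L^5\rceil M\ge1/h$. Lagrange interpolation shows that their linear coefficients agree to $O(\varepsilon h\nu^q)$. That is,

$$p_q=\frac1q\operatorname*{Res}_{s=0}\operatorname{Tr}\mathcal T(s)^q+O(\varepsilon h\nu^q).$$

Finally, the terms $n\le0$ of (6) sum to $O(e^{-cb})$ on $|s|=1/L$. So the kernel of $\mathcal T(\kappa s)$ may be replaced there by $G(s,g)/\kappa$. This gives the main term of (7), and (8) converts the error into a relative one. ∎
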